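\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}^2}
\newcommand{\Hc}{\mathcal{H}^2}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
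\newcommand{\bI}{\mathbf{I}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\bTh}{\boldsymbol{\Theta}}

\begin{document}

\title{Linear-quadratic McKean-Vlasov control problems with fully random coefficients on finite and infinite horizon: a Riccati equation on the product space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve in feedback form linear-quadratic mean-field control problems in which all the coefficients are random and the weights may be indefinite. The second Riccati equation of the deterministic theory is replaced by a quadratic backward stochastic differential equation for a kernel on $\Omega\times\Omega$, driven by two independent copies of the noise. On a finite horizon, we prove that the resulting system has a regular solution if and only if the cost is uniformly convex. The feedback formula extends to the infinite horizon. We illustrate the results with a liquidation problem with trade crowding and stochastic liquidity.
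\end{abstract}

\section{Introduction}

Let $T>0$ be a finite horizon, and let $(\Omega,\Fc,\mathbb P)$ carry a real Brownian motion $W$ and an independent, countably generated $\sigma$-algebra $\mathcal G$. We denote by $\F^W$ the augmented filtration of $W$ and by $\F=(\Fc_t)$ its initial enlargement by $\mathcal G$. We write $\Hb_t$ for the space of square-integrable $\Fc_t$-measurable random vectors, of whichever dimension is needed, with $\la\xi,\eta\ra=\E[\xi^\top\eta]$ and norm $\|\cdot\|$.

A \emph{kernel} at time $t$ is a square-integrable, $\Fc_t\otimes\Fc_t$-measurable matrix function $\kappa$ on $\Omega^2$. It acts on $\Hb_t$ by
\[
(\kappa\xi)(\omega)=\int\kappa(\omega,\omega')\xi(\omega')\,\mathbb P(d\omega'),
\]
and its adjoint is $\kappa^*(\omega,\omega')=\kappa(\omega',\omega)^\top$. Random matrices act by multiplication. Each bold coefficient below is the sum of a random matrix and a kernel: $\bB_t=B_t+\tilde B_t$, $\bC_t=C_t+\tilde C_t$, and so on.

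An admissible control is an $\F$-progressive, $\R^m$-valued process with $\int_0^T\|\alpha_t\|^2dt<\infty$. Given $X_0\in\Hb_0$, the state in $\R^d$ follows
\begin{equation}\label{SDE}
dX_t=(\beta_t+\bB_tX_t+\bC_t\alpha_t)\,dt+(\gamma_t+\bD_tX_t+\bF_t\alpha_t)\,dW_t,
\end{equation}
and the cost to be minimized is
\begin{equation}\label{cost}
\begin{aligned}
J(\alpha)={}&\int_0^T\!\big(\la\bQ X,X\ra+2\la\bI X,\alpha\ra+\la\bN\alpha,\alpha\ra+2\la M,X\ra+2\la H,\alpha\ra\big)dt\\
&+\la\bP X_T,X_T\ra+2\la L,X_T\ra .
\end{aligned}
\end{equation}
For the problem started from $\xi\in\Hb_t$ at time $t$, the cost is $J_t(\xi,\alpha)$ and its infimum is $\Vc_t(\xi)$.

\begin{remark}\label{rem:model}
{\bf 1.} If $\tilde B_t$ does not depend on $\omega'$, then $\bB_tX_t=B_tX_t+\tilde B_t\E[X_t]$. Thus \eqref{SDE}--\eqref{cost} contains every linear-quadratic McKean-Vlasov (LQMKV) problem in $(X,\E[X],\alpha,\E[\alpha])$ with bounded $\F^W$-adapted matrix coefficients. For example, the centred cost $\E[(X-\E X)^\top Q(X-\E X)]$ with random $Q$ corresponds to $\tilde Q(\omega,\omega')=\E[Q]-Q(\omega)-Q(\omega')$.

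\noindent{\bf 2.} A discount factor $e^{-\rho t}$ is removed by multiplying $X,\alpha$ and the affine coefficients by $e^{-\rho t/2}$. This replaces $B$ with $B-\frac\rho2\mathrm{Id}$. \qed
\end{remark}

Our main result, Theorem \ref{thm:main}, states that $J$ is uniformly convex if and only if a system of two backward stochastic Riccati equations has a regular solution $(K,\Pi)$. In that case
\[
\Vc_t(\xi)=\E[\xi^\top K_t\xi]+\iint\xi(\omega)^\top\Pi_t(\omega,\omega')\xi(\omega')\,\mathbb P(d\omega)\mathbb P(d\omega')+2\E[Y_t^\top\xi]+R_t ,
\]
and the unique optimal control is
\[
\alpha^*_t=-\bS_t^{-1}(\bU_tX_t^*+O_t),
\]
where $\bS,\bU,O$ are explicit in terms of the solution and do not depend on the initial condition. We then extend these formulas to the infinite horizon.

For deterministic coefficients, the LQMKV problem was reduced to two Riccati ODEs by Yong \cite{Yong}, who left random coefficients as an open problem. Sun \cite{Sun} characterized uniform convexity through these ODEs, and \cite{HLY} treats the infinite horizon. Basei and Pham \cite{BP}, our starting point, allow $\beta,\gamma,M,H,L$ to be random, with deterministic matrices and definite weights. Without mean-field terms, the stochastic Riccati equation was solved by Tang \cite{Tang}, and under uniform convexity by Sun, Xiong and Yong \cite{SXY}. In \cite{Pham,MWY,HFG} the coefficients are random but adapted to the filtration on which the mean is conditioned, so that they factor out of the expectation.

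The closest works are those in which this factorization fails. Xiong and Xu \cite{XX} treat definite weights and a running interaction through $\E[X_t]$. They describe the optimal control by means of a Lagrange multiplier and operator equations that involve the initial state. Tang and Xiong \cite{TX} extend this method to jumps and to terms in $\E[\alpha_t]$. Shao, Xu and Zhang \cite{SXZ} give sufficient conditions for solvability when the only interaction is a terminal cost. Open-loop solutions for general operator coefficients are studied in \cite{WYY}. To our knowledge, no Riccati equation for the mean-field part of the value was available in this setting.

This paper makes two contributions. First, we identify that equation and prove its global solvability under a necessary and sufficient condition. This contains the finite-horizon theorem of \cite{BP}, and is a common extension of the Riccati theories of \cite{Sun} and \cite{SXY}. An open-loop optimizer exists by the Lax-Milgram lemma; what is new is the Riccati system and the feedback law. The ansatz ``matrix plus kernel'' is borrowed from the control of non-exchangeable systems \cite{CFP,FM}, where the kernel lives on a fixed set of labels. Here it lives on the probability space, it has a martingale part in each variable, and its equation is quadratic in that martingale part. The main step is an a priori bound on this part.

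Second, we obtain the feedback solution on the infinite horizon. The solvability of the adjoint equation and the admissibility of the feedback, for which \cite{BP} imposes separate hypotheses, are consequences of the proof. Jumps and common noise are not considered.

Section \ref{sec:ass} gives the assumptions, a verification theorem and a lemma on linear equations. The control problem is solved in Section \ref{sec:opt} and discussed in Section \ref{sec:rem}. Section \ref{sec:inf} deals with the infinite horizon, and Section \ref{sec:app} with an application.

\section{Assumptions and verification theorem}\label{sec:ass}

We set $\E_t=\E[\,\cdot\,|\Fc_t]$. The space $\Omega^2$ carries the product measure and the augmented product filtration, and a prime denotes evaluation at $\omega'$. Martingales on $\Omega$ are stochastic integrals with respect to $W$, and those on $\Omega^2$ with respect to $(W,W')$. On either space, $\Hc$ is the set of progressive processes with $\E\int|\phi|^2dt<\infty$, and $\Sc$ the set of continuous adapted processes with $\E\sup|\phi|^2<\infty$.

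Kernels are exactly the Hilbert-Schmidt operators on $\Hb_t$, and the Hilbert-Schmidt norm $\|\kappa\|_2$ is the norm of $L^2(\Omega^2)$. In particular, kernels are compact and form an ideal among bounded operators. For random matrices $a,b$, the product $a\kappa b$ is the function $a(\omega)\kappa(\omega,\omega')b(\omega')$. The letter $c$ denotes a positive constant that may change from line to line.

\begin{itemize}
\item[\bf(H1)]
\begin{itemize}
\item[(i)] $B,C,D,F,Q,I,N$ are bounded and $\F^W$-progressive, $P$ is bounded and $\Fc^W_T$-measurable, and $Q,N,P$ are symmetric.
\item[(ii)] $\tilde B,\tilde C,\tilde D,\tilde F,\tilde Q,\tilde I,\tilde N$ are bounded progressive processes on $\Omega^2$, $\tilde P$ is a kernel at time $T$, and $\tilde Q,\tilde N,\tilde P$ are self-adjoint.
\item[(iii)] $\beta,\gamma,M,H\in\Hc$ and $L\in\Hb_T$.
\end{itemize}
\item[\bf(H2)] There is $\delta>0$ such that $J^0(\alpha)\ge\delta\|\alpha\|_{\Hc}^2$ for all $\alpha$, where $J^0$ is the cost when $X_0,\beta,\gamma,M,H,L$ vanish.
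\end{itemize}

Since $J^0$ is the quadratic part of $J$, {\bf(H2)} is the uniform convexity of $J$. It passes to every interval $[t,T]$ by extending controls by zero. Under {\bf(H1)}, which is always in force, the state is well defined in $\Sc$ and depends continuously and linearly on $(X_0,\alpha,\beta,\gamma)$. The \emph{homogeneous} problem is the one with $\beta,\gamma,M,H,L$ equal to zero. The \emph{local} problem is the homogeneous problem with all kernels deleted.

For $y=(x,a)$ we group the coefficients as
\[
\bA=(\bB,\bC)=A+\tilde A,\qquad \bSi=(\bD,\bF)=\Sigma+\tilde\Sigma,\qquad
\bG=\begin{pmatrix}\bQ&\bI^*\\ \bI&\bN\end{pmatrix}=G+\tilde G .
\]

A progressive process $\theta\ge1$ is called BMO if $\E_t\int_t^T\theta^2ds\le c_\theta^2$ for all $t$. We shall use the classical inequalities
\begin{equation}\label{BMO}
\|\theta X\|_{\Hc}\le c_\theta\|X\|_{\Sc},\qquad
\Big\|\int\theta|\phi|\,dt\Big\|\le2c_\theta\|\phi\|_{\Hc}.
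\end{equation}
The first follows by integrating by parts against the running supremum of $|X|^2$. For the second, if $\eta\ge0$ then $\E[\eta\int\theta|\phi|dt]=\E\int\theta_t\E_t[\eta]|\phi_t|dt$, and one applies the first together with Doob's inequality.

As in \cite{BP}, optimality will be checked in the mean rather than pathwise. Consider processes on an interval $[t_0,T]$ of the form
\begin{equation}\label{sys}
\left\{\begin{aligned}
dK_t&=-k_t\,dt+Z_t\,dW_t,& K_T&=P,\\
d\Pi_t&=-\pi_t\,dt+\Xi_t\,dW_t+\Xi_t^*\,dW_t',\quad& \Pi_T&=\tilde P,\\
dY_t&=-\Delta_t\,dt+Z^Y_t\,dW_t,& Y_T&=L,\\
dR_t&=-h_t\,dt,& R_T&=0,
\end{aligned}\right.
\end{equation}
and set
\[
\bK=K+\Pi,\qquad \bZ=Z+\Xi,\qquad \theta=1+|Z|,\qquad w_t(\xi)=\la\bK_t\xi,\xi\ra+2\la Y_t,\xi\ra+R_t .
\]

\begin{Lemma}[\bf Verification theorem]\label{lem:ver}
Suppose that $K$ is symmetric and bounded, $\theta$ is BMO, and $|k|\le c\theta^2$. Suppose also that $\Pi=\Pi^*$, that $(\Pi,\Xi)$ and $(Y,Z^Y)$ belong to $\Sc\times\Hc$, that $\int|\pi|dt$ and $\int|\Delta|dt$ are square-integrable, and that $h$ is deterministic and integrable.

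(i) If $X\in\Sc$ and $dX=b\,dt+\sigma\,dW$ with $b,\sigma\in\Hc$, then, regardless of the terminal conditions,
\begin{equation}\label{ito}
d\la\bK X,X\ra=\big(-\la(k+\pi)X,X\ra+2\la\bK X,b\ra+2\la\bZ X,\sigma\ra+\la K\sigma,\sigma\ra\big)dt.
\end{equation}

(ii) We have $J_t(\xi,\alpha)=w_t(\xi)+\int_t^T\Dc_s\,ds$ where, with $y=(X,\alpha)$,
\begin{align*}
\Dc={}&q(y)-\la(k+\pi)X,X\ra+2\la\bK\beta+\bZ^*\gamma+M-\Delta,X\ra+2\la H,\alpha\ra\\
&+2\la Y,\bA y\ra+2\la Z^Y+K\gamma,\bSi y\ra+\la K\gamma,\gamma\ra+2\la Y,\beta\ra+2\la Z^Y,\gamma\ra-h,\\
q(y)={}&\la\bG y,y\ra+2\la\bK X,\bA y\ra+2\la\bZ X,\bSi y\ra+\la K\bSi y,\bSi y\ra .
\end{align*}
Hence, if $\Dc\ge0$ for every control and $\Dc=0$ for some control, then $\Vc_t=w_t$ at $\xi$, and the optimal controls are those for which $\Dc=0$ a.e.
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $X^\top KX$ on $\Omega$ and to $X^\top\Pi X'$ on $\Omega^2$. In the latter, $X$ and $X'$ have no covariation, and the covariations of $\Pi$ with $X$ and with $X'$ each have mean $\la\Xi X,\sigma\ra dt$. By \eqref{BMO} and the Cauchy-Schwarz inequality, the drifts and the square roots of the quadratic variations are integrable. Taking expectations gives (i). Adding It\^o's formula for $Y^\top X$ and the running cost gives (ii).
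\end{proof}

The feedback will be unbounded, so we need a result on linear equations with BMO coefficients. Let $\mathfrak b,\mathfrak d$ be progressive $d\times d$ matrices with $|\mathfrak b|+|\mathfrak d|\le c\theta$, for some BMO process $\theta$. Their flow is the invertible solution of $d\Phi=\mathfrak b\Phi\,dt+\mathfrak d\Phi\,dW$, $\Phi_0=\mathrm{Id}$, and we put $\Phi_{s,t}=\Phi_s\Phi_t^{-1}$. The flow is \emph{stable} if, for some constant $c_0$,
\begin{equation}\label{stable}
\E_t\Big[\sup_{t\le s\le T}|\Phi_{s,t}|^2\Big]\le c_0,\qquad 0\le t\le T.
\end{equation}
The link between such reverse H\"older inequalities and linear BSDEs is known \cite{DT,Jac}, and the gain of integrability below is Gehring's argument \cite{Geh}. We include the proof because we need the result on $\Omega^2$.

\begin{Lemma}\label{lem:lin}
Assume \eqref{stable}, and let $[t_0,t_1]\subset[0,T]$. The constants below do not depend on this interval.

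(i) If $\zeta\in\Hb_{t_1}$, $g$ is progressive, and $\chi=|\zeta|+\int|g|dt$ is square-integrable, then
\[
dY=-(\mathfrak b^\top Y+\mathfrak d^\top Z^Y+g)\,dt+Z^YdW,\qquad Y_{t_1}=\zeta,
\]
has a unique solution in $\Sc\times\Hc$, and its norm is at most $c\|\chi\|$.

(ii) The same holds on $\Omega^2$, for self-adjoint $\zeta,g,\Pi$, for the equation
\[
d\Pi=-(\mathfrak b^\top\Pi+\Pi\mathfrak b+\mathfrak d^\top\Xi+\Xi^*\mathfrak d+g)\,dt+\Xi\,dW+\Xi^*dW',\qquad\Pi_{t_1}=\zeta .
\]

(iii) Let $\lambda,\mu\in\Hc$ be kernel processes. Then (i) remains true when $\lambda^*Y+\mu^*Z^Y$ is added to the driver. Moreover, for $\xi\in\Hb_{t_0}$ and $b,\sigma\in\Hc$, the equation
\[
dX=((\mathfrak b+\lambda)X+b)\,dt+((\mathfrak d+\mu)X+\sigma)\,dW,\qquad X_{t_0}=\xi,
\]
has a unique solution in $\Sc$, and $\|X\|_{\Sc}\le c(\|\xi\|+\|b\|_{\Hc}+\|\sigma\|_{\Hc})$.
\end{Lemma}

\begin{proof}
We use the operator norm for $\Phi$. By discrete approximation from above and Fatou's lemma, \eqref{stable} holds at stopping times. Let $\mathsf m=\sup_{s\ge t}|\Phi_{s,t}|\ge1$. Stopping when $|\Phi_{s,t}|$ first exceeds $r\ge1$ gives
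\[
\E_t[\mathsf m^21_{\mathsf m>r}]\le c_0r^2\,\E_t[1_{\mathsf m>r}].
\]
Multiplying by $\eps r^{\eps-1}$ and integrating over $r\in[1,n]$, we get
\[
\E_t[\mathsf m^2(\mathsf m\wedge n)^\eps]\le c_0+\tfrac12c_0\eps\,\E_t[\mathsf m^2(\mathsf m\wedge n)^\eps].
\]
With $\eps=1/c_0$ and $p=2+\eps$, this yields $\E_t[\mathsf m^p]\le2c_0$.

(i) Define $Y$ by
\begin{equation}\label{rep}
\Phi_t^\top Y_t=\E_t\Big[\Phi_{t_1}^\top\zeta+\int_t^{t_1}\Phi_s^\top g_s\,ds\Big].
\end{equation}
By martingale representation and It\^o's formula, $Y$ solves the equation for some locally square-integrable $Z^Y$. With $p'=p/(p-1)<2$, H\"older's inequality gives $|Y_t|\le c\,\E_t[\chi^{p'}]^{1/p'}$. Doob's inequality then gives $\|Y\|_{\Sc}\le c\|\chi\|$. It\^o's formula for $|Y|^2$, localization and Young's inequality yield
\[
\|Z^Y\|^2_{\Hc}\le c\big(\|Y\|_{\Sc}^2+\|\theta Y\|_{\Hc}^2+\|\chi\|^2\big),
\]
and we conclude by \eqref{BMO}. If the data vanish, $\Phi^\top Y$ is a local martingale dominated by $\sup|\Phi|\sup|Y|\in L^1$, hence zero. This proves uniqueness.

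(ii) Replace $\Xi^*$ with a second unknown $\hat\Xi$. The equation is then of type (i), with two Brownian motions and flow $x\mapsto\Phi_{s,t}\,x\,(\Phi'_{s,t})^\top$. This flow is bounded by $\mathsf m\mathsf m'$, whose conditional $p$-th moment is at most $4c_0^2$, and $\theta+\theta'$ is BMO on $\Omega^2$. So the proof of (i) applies. Taking adjoints maps solutions to solutions, and uniqueness gives $\Pi=\Pi^*$ and $\hat\Xi=\Xi^*$.

(iii) First let $\lambda=\mu=0$. Variation of constants gives a unique continuous solution $X$. Let $\tau_n$ be the first time $|X|\ge n$, capped at $t_1$. For $\phi\in\Hc$, solve (i) with $\zeta=0$ and $g=\theta\phi1_{[t_0,\tau_n]}$. The solution has norm at most $c\|\phi\|_{\Hc}$ by \eqref{BMO}, and $Y_{\tau_n}=0$ by \eqref{rep}. It\^o's formula gives
\[
\E\int_{t_0}^{\tau_n}\theta\phi^\top X\,dt=\la Y_{t_0},\xi\ra+\E\int_{t_0}^{\tau_n}\big(Y^\top b+(Z^Y)^\top\sigma\big)dt .
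\]
Hence $\|\theta X\|_{\Hc}\le c(\|\xi\|+\|b\|_{\Hc}+\|\sigma\|_{\Hc})$, and Doob's inequality gives the bound in $\Sc$. For general $\lambda,\mu$, note that
\[
\|\lambda X\|_{\Hc}\le\|\lambda\|_{\Hc}\|X\|_{\Sc},\qquad \Big\|\int|\mu^*Z^Y|dt\Big\|\le\|\mu\|_{\Hc}\|Z^Y\|_{\Hc},
\]
and likewise with $\lambda,\mu$ exchanged. Both equations are therefore solved by contraction on finitely many subintervals on which $\lambda$ and $\mu$ have small norm.
\end{proof}

\section{The optimal control}\label{sec:opt}

We first choose the drifts in \eqref{sys} so that $\Dc$ is a square, and then solve the resulting system.

\paragraph{Step 1.} The drift of $K$ is that of the stochastic Riccati equation of the local problem:
\begin{equation}\label{k}
\begin{gathered}
k=Q+KB+B^\top K+D^\top KD+ZD+D^\top Z-U^\top S^{-1}U,\\
S=N+F^\top KF,\qquad U=I+C^\top K+F^\top(KD+Z).
\end{gathered}
\end{equation}
Suppose that $K$ is a bounded solution with $S$ uniformly positive, and choose $c_1$ with $K+c_1\mathrm{Id}\ge0$. Since $\mathrm{tr}((K+c_1\mathrm{Id})U^\top S^{-1}U)\ge0$, the drift of $|K+c_1\mathrm{Id}|^2$ is at least $|Z|^2-c(1+|Z|)$. By localization,
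\begin{equation}\label{ZBMO}
\E_t\int_t^{t'}|Z|^2ds\le c(1+t'-t),
\end{equation}
where $c$ depends only on the bounds of $K$ and of the coefficients. So $\theta$ is BMO. We set
\[
\Theta=-S^{-1}U,\quad \Psi=\binom{\mathrm{Id}}{\Theta},\quad \mathfrak b=B+C\Theta,\quad \mathfrak d=D+F\Theta,\quad \vartheta_t=\|\theta_t\| .
\]
Then $|\Psi|+|\mathfrak b|+|\mathfrak d|\le c\theta$ and $\vartheta\in L^2(0,T)$. From now on $\Phi$ is the flow of $(\mathfrak b,\mathfrak d)$.

\paragraph{Step 2.} Let $e(x,a)=x$ and $\iota a=(0,a)$. Write $y=(x,a)=\Psi x+\iota v$, where $v=a-\Theta x$. We may assume that $\theta_tx\in\Hb_t$, because by \eqref{BMO} this holds for a.e.\ $t$ along any process in $\Sc$. Completing the square in the terms of $q$ that contain no kernel, we get
\begin{equation}\label{q1}
q(y)=\la kx,x\ra+\la Sv,v\ra+\la\Gamma y,y\ra+2\la\Pi x,\bA y\ra+2\la\Xi x,\bSi y\ra,
\end{equation}
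where
\[
\Gamma=\Gamma_0+e^\top Z\tilde\Sigma+\tilde\Sigma^*Ze,\qquad
\Gamma_0=\tilde G+(\bSi^*K\bSi-\Sigma^\top K\Sigma)+e^\top K\tilde A+\tilde A^*Ke .
\]
The kernel $\Gamma_0$ is bounded. As $e\Psi=\mathrm{Id}$ and $e\iota=0$,
\begin{equation}\label{Gam}
|\Psi^\top\Gamma\Psi|\le c\theta\theta',\qquad|\iota^\top\Gamma\Psi|+|\tilde A\Psi|+|\tilde\Sigma\Psi|\le c\theta' .
\end{equation}
Define
\[
\bS=\bN+\bF^*K\bF=S+\iota^\top\Gamma\iota,\qquad V=\iota^\top\Gamma\Psi+\bC^*\Pi+\bF^*\Xi,\qquad \Upsilon=(\tilde A\Psi)^*\Pi+(\tilde\Sigma\Psi)^*\Xi .
\]
The operator $\bS$ depends on $K$ only. Assume for now that it is uniformly positive. Its inverse is then given by a Neumann series, and so preserves progressive measurability. We choose
\begin{equation}\label{pi}
\begin{aligned}
\pi&=\mathfrak b^\top\Pi+\Pi\mathfrak b+\mathfrak d^\top\Xi+\Xi^*\mathfrak d+\Nc(\Pi,\Xi),\\
\Nc(\Pi,\Xi)&=\Psi^\top\Gamma\Psi+\Upsilon+\Upsilon^*-V^*\bS^{-1}V .
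\end{aligned}
\end{equation}
Substituting $y=\Psi x+\iota v$ in \eqref{q1} and completing the square in $v$ gives
\begin{equation}\label{q2}
q(y)=\la(k+\pi)x,x\ra+\la\bS(a-\bTh x),a-\bTh x\ra,\qquad\bTh=\Theta-\bS^{-1}V .
\end{equation}
Comparing \eqref{q2} with the definition of $q$ gives the more familiar expressions $\bTh=-\bS^{-1}\bU$ and
\begin{gather*}
\bU=\bI+\bC^*\bK+\bF^*(K\bD+\bZ),\\
k+\pi=\bQ+\bK\bB+\bB^*\bK+\bD^*K\bD+\bZ^*\bD+\bD^*\bZ-\bU^*\bS^{-1}\bU,
\end{gather*}
the last one in the sense of quadratic forms.

Write $\|(\Pi,\Xi)\|_2=\|\Pi\|_2+\|\Xi\|_2$. By \eqref{Gam}, any two pairs $u,\hat u$ of kernels satisfy
\begin{equation}\label{N}
\begin{aligned}
\|\Nc(u)\|_2&\le c(\vartheta+\|u\|_2)^2,\\
\|\Nc(u)-\Nc(\hat u)\|_2&\le c(\vartheta+\|u\|_2+\|\hat u\|_2)\|u-\hat u\|_2 .
\end{aligned}
\end{equation}
If $(\Pi,\Xi)\in\Sc\times\Hc$, then \eqref{BMO} and \eqref{N} show that $\int|\pi|dt$ is square-integrable. Moreover,
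\[
\bB+\bC\bTh=\mathfrak b+\lambda,\qquad\bD+\bF\bTh=\mathfrak d+\mu,
\]
where the kernel processes $\lambda=\tilde A\Psi-\bC\bS^{-1}V$ and $\mu=\tilde\Sigma\Psi-\bF\bS^{-1}V$ belong to $\Hc$.

Finally, we choose
\begin{equation}\label{Delta}
\begin{aligned}
\Delta&=(\mathfrak b+\lambda)^*Y+(\mathfrak d+\mu)^*(Z^Y+K\gamma)+\bK\beta+\bZ^*\gamma+M+\bTh^*H,\\
O&=H+\bC^*Y+\bF^*(Z^Y+K\gamma),\\
h&=\la K\gamma,\gamma\ra+2\la Y,\beta\ra+2\la Z^Y,\gamma\ra-\la\bS^{-1}O,O\ra .
\end{aligned}
\end{equation}
Put $\alpha=\bTh X+u$ in $\Dc$. The terms that are linear in $X$ cancel, those linear in $u$ sum to $2\la O,u\ra$, and the constant term is $\la\bS^{-1}O,O\ra$. Together with \eqref{q2}, this gives
\begin{equation}\label{square}
\Dc=\big\la\bS(\alpha-\bTh X+\bS^{-1}O),\ \alpha-\bTh X+\bS^{-1}O\big\ra .
\end{equation}

\begin{Definition}\label{def}
The \emph{Riccati system} consists of the first two equations in \eqref{sys}, with the drifts \eqref{k} and \eqref{pi}. A solution $(K,Z,\Pi,\Xi)$ is \emph{regular} if:
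\begin{itemize}
\item[(a)] $K$ is symmetric, bounded and $\F^W$-adapted, and $S,\bS\ge\delta_0\mathrm{Id}$ a.e.\ for some $\delta_0>0$;
\item[(b)] the flow $\Phi$ is stable;
\item[(c)] $(\Pi,\Xi)\in\Sc\times\Hc$ and $\Pi=\Pi^*$.
\end{itemize}
We say that it is regular on $[t_0,T]$ if $(\Pi,\Xi)$ is defined only on that interval.
\end{Definition}

\begin{Proposition}\label{prop}
Let $(K,Z,\Pi,\Xi)$ be a regular solution on $[t_0,T]$. Then the equation for $(Y,Z^Y)$ has a unique solution in $\Sc\times\Hc$. For $t\ge t_0$ and $\xi\in\Hb_t$, the feedback $\alpha=\bTh X-\bS^{-1}O$ determines a unique state in $\Sc$ and the unique optimal control, and $\Vc_t(\xi)=w_t(\xi)$. The regular solution is unique. If $t_0=0$, then {\bf(H2)} holds.
\end{Proposition}

\begin{proof}
Let $g$ be the part of $\Delta$ that does not involve $(Y,Z^Y)$. Its terms are of three kinds: elements of $\Hc$, processes bounded by $\theta$ times an element of $\Hc$, and kernel processes in $\Hc$ applied to an element of $\Hc$. By \eqref{BMO} and Minkowski's inequality, $\int|g|dt\in L^2$. So Lemma \ref{lem:lin}(iii) provides $(Y,Z^Y)$, and $O\in\Hc$.

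The same lemma solves the closed-loop equation, with $b=\beta-\bC\bS^{-1}O$ and $\sigma=\gamma-\bF\bS^{-1}O$. By \eqref{BMO}, $\|\bTh X\|_{\Hc}\le c\|X\|_{\Sc}$, so the control is admissible. Lemma \ref{lem:ver} and \eqref{square} give the claims on optimality.

In particular, $K_t+\Pi_t$ is the operator of the homogeneous value. Applying this to the local problem, for which $(K,Z,0,0)$ is a regular solution, shows that $K_t$ is the operator of the local value. Hence $K$, $\Pi$ and their martingale parts are unique.

Finally, let $t_0=0$. In the homogeneous problem with $X_0=0$, put $u=\alpha-\bTh X$. Then $J^0(\alpha)\ge\delta_0\|u\|_{\Hc}^2$ by \eqref{square}. Lemma \ref{lem:lin}(iii), with $b=\bC u$ and $\sigma=\bF u$, gives $\|X\|_{\Sc}\le c\|u\|_{\Hc}$. Thus $\|\alpha\|_{\Hc}\le c\|u\|_{\Hc}$, and {\bf(H2)} follows.
\end{proof}

\paragraph{Step 3.} We now assume {\bf(H2)} and construct a regular solution. The only result that we import from control theory is the following.

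\medskip\noindent{\bf Theorem} (Sun, Xiong and Yong \cite[Section 6]{SXY}){\bf.} {\it Assume {\bf(H1)}(i), and that the local cost is uniformly convex over $\F^W$-progressive controls. Then the equation for $K$ has an $\F^W$-adapted solution $(K,Z)$, with $K$ symmetric, continuous and bounded and $S$ uniformly positive, such that for each $x\in\R^d$ the optimal pair of the local problem started from $(0,x)$ satisfies $\alpha=\Theta X$.}

\medskip\noindent{\bf(i) The equation for $K$.} We first show that the local cost is uniformly convex. Fix $t_0>0$, and let $\eps_n$ be the signs of the increments of $W$ over disjoint subintervals of $[0,t_0]$. For every square-integrable $\phi$, we have $\eps_n\phi\to0$ weakly, and therefore $\|\kappa(\eps_n\phi)\|\to0$ for every kernel $\kappa$.

Let $\alpha$ vanish on $[0,t_0]$, and let $y^\circ=(X^\circ,\alpha)$ be its local pair started from $0$. The local pair of $\eps_n\alpha$ is $\eps_ny^\circ$. The difference between the homogeneous state of $\eps_n\alpha$ and $\eps_nX^\circ$ solves \eqref{SDE} with zero control, $\beta=\tilde A(\eps_ny^\circ)$ and $\gamma=\tilde\Sigma(\eps_ny^\circ)$. By dominated convergence, it tends to zero in $\Sc$. The kernel terms in the cost vanish in the limit for the same reason. Hence $J^0(\eps_n\alpha)$ converges to the local cost of $\alpha$, which is thus at least $\delta\|\alpha\|_{\Hc}^2$. Such controls are dense, so the local cost is uniformly convex.

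The quoted theorem provides $(K,Z)$, and shows that $\Phi\in\Sc$ and $\Theta\Phi\in\Hc$. To prove stability, fix $t$ and a bounded $\Fc^W_t$-measurable $\eta$. On $[t,T]$, the process $X=\Phi\eta$ is the local state of the admissible control $\alpha=\Theta X$. By Lemma \ref{lem:ver}, its local cost is $\la K_tX_t,X_t\ra$. Uniform convexity then gives
\[
\delta\|\alpha\|_{\Hc}^2-c\|X_t\|\|\alpha\|_{\Hc}-c\|X_t\|^2\le c\|X_t\|^2 .
\]
So $\|\alpha\|_{\Hc}\le c\|X_t\|$ and $\|X\|_{\Sc}\le c\|X_t\|$, uniformly in $t$. Take $\eta=1_{E\cap\{|\Phi_t^{-1}|\le n\}}\Phi_t^{-1}x$ with $E\in\Fc^W_t$, and let $n\to\infty$. As $\Phi$ is independent of $\mathcal G$, this proves \eqref{stable}.

\medskip\noindent{\bf(ii) Positivity of $\bS$.} Let $v\in\Hc$. By Lemma \ref{lem:lin}(iii), with $\lambda=\tilde A\Psi$ and $\mu=\tilde\Sigma\Psi$, the feedback $\alpha=\Theta X+v$ determines a homogeneous state $X$ with $X_0=0$. The map $v\mapsto X$ is bounded and linear from $\Hc$ to $\Sc$. Also $\|v\|_{\Hc}\le c\|\alpha\|_{\Hc}$ by \eqref{BMO}. Using {\bf(H2)}, and then \eqref{ito} and \eqref{q1} with $\Pi=\Xi=0$, we find $\delta_0>0$ such that
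\[
\delta_0\|v\|^2_{\Hc}\le J^0(\alpha)=\int_0^T\!\big(\la\bS v,v\ra+2\la\iota^\top\Gamma\Psi X,v\ra+\la\Psi^\top\Gamma\Psi X,X\ra\big)dt+\la\tilde PX_T,X_T\ra .
\]
Replace $v$ with $r_nv$, where the $r_n$ are the Rademacher functions of $t\in[0,T]$. The left side and the first term on the right are unchanged. Since $r_nv\to0$ weakly, the states are bounded in $\Sc$ and converge weakly to zero at each time. By compactness of kernels, \eqref{Gam} and dominated convergence, the other three terms tend to zero. Hence
\[
\int_0^T\la\bS v,v\ra dt\ge\delta_0\|v\|_{\Hc}^2 .
\]
Take $v_t=1_E(t)\E_t\eta$, with $E\subset[0,T]$ Borel and $\eta$ in a countable dense subset of $\Hb_T$. We obtain $\bS_t\ge\delta_0\mathrm{Id}$ for a.e.\ $t$.

\medskip\noindent{\bf(iii) Estimates on the value.} By the Lax-Milgram lemma, the homogeneous problem started from $(t,\xi)$ has a unique optimal pair $y=(X,\alpha)$. It is linear in $\xi$, and $\|X\|_{\Sc}+\|\alpha\|_{\Hc}\le c\|\xi\|$ uniformly in $t$. Write the value as $\la(K_t+\Pi_t^\circ)\xi,\xi\ra$. This defines a bounded self-adjoint operator $\Pi^\circ_t$ on $\Hb_t$.

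\begin{Lemma}\label{lem:key}
The operator $\Pi^\circ_t$ is a kernel. There is a constant $c$ such that, for all $t$ and all $0\le t_0<\dots<t_n\le T$,
\begin{equation}\label{apriori}
\|\Pi_t^\circ\|_2\le c,\qquad\sum_{i<n}\big\|\Pi^\circ_{t_{i+1}}(\mathrm{Id}-\E_{t_i})\big\|_2^2\le c .
\end{equation}
\end{Lemma}

\begin{proof}
Set $\Jc(y,\hat y)=\int_t^T\la\bG y,\hat y\ra ds+\la\bP X_T,\hat X_T\ra$. With $y$ the optimal pair from $\xi$, the first-order condition gives
\[
\la(K_t+\Pi_t^\circ)\xi,\eta\ra=\Jc(y,\hat y)
\]
for \emph{every} homogeneous pair $\hat y$ started from $\eta\in\Hb_t$. We choose $\hat y$ close to the optimal pair of the local problem. Let $X^\circ=\Phi_{\cdot,t}\eta$ and $y^\circ=\Psi X^\circ$, and take $\hat y=y^\circ+(\check X,0)$, where
\[
d\check X=(\bB\check X+\tilde Ay^\circ)\,ds+(\bD\check X+\tilde\Sigma y^\circ)\,dW,\qquad\check X_t=0 .
\]
Apply the polarized form of \eqref{ito}, with $\Pi=0$, to $\la KX,X^\circ\ra$. Once the running cost is added, the terms without kernels sum to $\la S(\alpha-\Theta X),\alpha^\circ-\Theta X^\circ\ra$, where $\alpha^\circ=\Theta X^\circ$, and so they vanish. What remains is
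\[
\la\Pi_t^\circ\xi,\eta\ra=\int_t^T\!\big\la y,\big(\tilde G\Psi+\tilde A^*K+\tilde\Sigma^*(Z+K\mathfrak d)\big)X^\circ\big\ra ds+\la X_T,\tilde PX^\circ_T\ra+\Jc\big(y,(\check X,0)\big).
\]
Let $a_s$ be the kernel obtained by stacking $\tilde G\Psi+\tilde A^*K+\tilde\Sigma^*(Z+K\mathfrak d)$, $\tilde A\Psi$ and $\tilde\Sigma\Psi$. It is a bounded kernel times the matrix $\binom{\Psi_s}{Z_s}$, so $\|a_s\|_2\le c\vartheta_s$. We have $\|\check X\|_{\Sc}\le c\|aX^\circ\|_{\Hc}$. Taking the supremum over $\|\xi\|\le1$ gives
\begin{equation}\label{key}
\|\Pi_t^\circ\eta\|^2\le c\int_t^T\|a_s\Phi_{s,t}\eta\|^2ds+c\|\tilde P\Phi_{T,t}\eta\|^2 .
\end{equation}
By \eqref{stable}, the operators $\Phi_{s,t}:\Hb_t\to\Hb_s$ are uniformly bounded. Summing \eqref{key} over an orthonormal basis of $\Hb_t$ gives $\|\Pi_t^\circ\|_2^2\le c\int\vartheta^2ds+c\|\tilde P\|_2^2$, which is the first estimate.

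For the second, sum \eqref{key} at time $t_{i+1}$ over an orthonormal basis of $\Hb_{t_{i+1}}\ominus\Hb_{t_i}$, and then over $i$. It suffices to show that every kernel $\kappa$ at time $s$ satisfies
\begin{equation}\label{qv}
\sum_{i:\,t_{i+1}\le s}\|\kappa\,\Phi_{s,t_{i+1}}(\mathrm{Id}-\E_{t_i})\|_2^2\le c\|\kappa\|_2^2 .
\end{equation}
Let $(f_l)$ be an orthonormal basis of $\Hb_s$, and put $Y^l_t=\E_t[\Phi_{s,t}^\top\kappa^*f_l]$. Passing to adjoints, the left side of \eqref{qv} equals
\[
\sum_l\sum_i\|(\mathrm{Id}-\E_{t_i})Y^l_{t_{i+1}}\|^2\le\sum_l\sum_i\|Y^l_{t_{i+1}}-Y^l_{t_i}\|^2 .
\]
By \eqref{rep}, $Y^l$ solves the equation of Lemma \ref{lem:lin}(i) with $g=0$ and $\zeta=\kappa^*f_l$. By that lemma and \eqref{BMO}, both its martingale part and the total variation of its drift have $L^2$ norm at most $c\|\kappa^*f_l\|$. So the inner sum is at most $c\|\kappa^*f_l\|^2$, and summing over $l$ proves \eqref{qv}.
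\end{proof}

\noindent{\bf(iv) The equation for $\Pi$.} \emph{Local existence.} Fix $t_1>0$ and a self-adjoint kernel $\zeta$ at time $t_1$. On $[t_0,t_1]$, consider pairs $u=(\Pi,\Xi)\in\Hc\times\Hc$ with $\Pi=\Pi^*$, normed by $|u|_*^2=\int_{t_0}^{t_1}\|u_t\|_2^2dt$. Let $\mathcal Tu$ be the solution of Lemma \ref{lem:lin}(ii) with $g=\Nc(u)$, and let $u^0$ be the solution with $g=0$. Put
\[
\eps=|u^0|_*+\|\vartheta\|_{L^2(t_0,t_1)} ,
\]
which tends to zero as $t_0\uparrow t_1$. By \eqref{N} and Minkowski's inequality, on the ball $|u|_*\le2\eps$ we have
\[
|\mathcal Tu|_*\le\eps+c\eps^2,\qquad|\mathcal Tu-\mathcal T\hat u|_*\le c\eps|u-\hat u|_* .
\]
For $t_0$ close to $t_1$, the map $\mathcal T$ is thus a contraction of the ball. Its fixed point lies in $\Sc\times\Hc$ and solves the equation with $\Pi_{t_1}=\zeta$.

\emph{A priori bound.} Suppose that there is a regular solution on $[t_0,T]$. By Proposition \ref{prop}, $\Pi_t=\Pi^\circ_t$. Take a partition $(t_i)$ of $[t_0,T]$. The increment of the martingale part of $\Pi$ over $[t_i,t_{i+1}]$ equals $\Pi_{t_{i+1}}+\int_{t_i}^{t_{i+1}}\pi\,dt$ minus its conditional expectation given $\Fc_{t_i}\otimes\Fc_{t_i}$. The conditional expectation of a kernel $\kappa$ is the operator $\E_{t_i}\kappa\E_{t_i}$, and for self-adjoint $\kappa$,
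\[
\|\kappa-\E_{t_i}\kappa\E_{t_i}\|_2\le2\|\kappa(\mathrm{Id}-\E_{t_i})\|_2 .
\]
By orthogonality of martingale increments,
\[
2\int_{t_0}^T\|\Xi_t\|_2^2dt\le8\sum_i\|\Pi^\circ_{t_{i+1}}(\mathrm{Id}-\E_{t_i})\|_2^2+2\sum_i\Big\|\int_{t_i}^{t_{i+1}}|\pi|dt\Big\|_2^2 .
\]
The last sum tends to zero with the mesh, by dominated convergence. Therefore \eqref{apriori} and \eqref{N} give
\begin{equation}\label{bound}
\sup_t\|\Pi_t\|_2+\int_{t_0}^T\|\Xi_t\|_2^2dt+\int_{t_0}^T\|\Nc(\Pi_t,\Xi_t)\|_2\,dt\le c,
\end{equation}
with $c$ independent of $t_0$.

\emph{Continuation.} Let $t_*$ be the infimum of the $t_0$ for which there is a regular solution on $[t_0,T]$. Local existence gives $t_*<T$. By uniqueness, these solutions define a single pair $(\Pi,\Xi)$ on $(t_*,T]$. By \eqref{bound}, Lemma \ref{lem:lin}(ii) applies on $[t_*,T]$ with $\zeta=\tilde P$ and $g=\Nc(\Pi,\Xi)$. Its solution coincides with $(\Pi,\Xi)$ on each $[t_0,T]$ with $t_0>t_*$, so it is a regular solution on $[t_*,T]$. If $t_*>0$, local existence would extend it further to the left. Hence $t_*=0$.

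\medskip
Proposition \ref{prop} and Step 3 together establish our main result.

\begin{Theorem}\label{thm:main}
Under {\bf(H1)}, the following statements are equivalent:
\begin{itemize}
\item[(1)] the cost is uniformly convex, that is, {\bf(H2)} holds;
\item[(2)] the Riccati system has a regular solution $(K,Z,\Pi,\Xi)$ on $[0,T]$.
\end{itemize}
In this case the regular solution is unique, and the equations for $Y$ and $R$ in \eqref{sys}, with the drifts \eqref{Delta}, have unique solutions. For every $t\in[0,T]$ and $\xi\in\Hb_t$, the unique optimal control is
\begin{equation}\label{opt}
\alpha_s^*=-\bS_s^{-1}(\bU_sX_s^*+O_s),
\end{equation}
where $X^*\in\Sc$ is the unique solution of the closed-loop equation and
\[
\bS=\bN+\bF^*K\bF,\quad\bU=\bI+\bC^*(K+\Pi)+\bF^*(K\bD+Z+\Xi),\quad O=H+\bC^*Y+\bF^*(Z^Y+K\gamma).
\]
The value of the problem is
\begin{equation}\label{val}
\Vc_t(\xi)=\la(K_t+\Pi_t)\xi,\xi\ra+2\la Y_t,\xi\ra+R_t .
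\end{equation}
\end{Theorem}

\section{Remarks and extensions}\label{sec:rem}

\begin{remark}
Condition {\bf(H2)} holds if $\bN\ge\delta\,\mathrm{Id}$, $\bQ-\bI^*\bN^{-1}\bI\ge0$ and $\bP\ge0$ as operators. Indeed, $J^0(\alpha)\ge\delta\|u\|_{\Hc}^2$ with $u=\alpha+\bN^{-1}\bI X$, and $\|\alpha\|_{\Hc}\le c\|u\|_{\Hc}$ by Gronwall's lemma. This covers the weights of \cite{BP} and \cite{XX}.

In the setting of \cite{BP}, every coefficient preserves the splitting of $\Hb_t$ into constants and centred variables. If $(K,\Lambda)$ solves the two Riccati ODEs of that paper, the regular solution is $(K,0,\Lambda-K,0)$, and \eqref{opt} becomes the formula obtained there. \qed
\end{remark}

\begin{remark}
The kernel cannot be replaced by finitely many weighted means, even when the interaction is only through $\E[X_t]$. Take $d=m=1$, $T=2$, $N=\tilde Q=1$ and $B_t=b1_{t\ge1}$ with $b=\tanh W_1$, and let all other coefficients vanish. Then $K=0$, and for $1\le t<2$,
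\[
\Vc_t(\xi)=\int_0^{2-t}\E[e^{bu}\xi]^2du,\qquad\Pi_t(\omega,\omega')=\int_0^{2-t}e^{(b(\omega)+b(\omega'))u}du .
\]
The random variables $e^{bu}$ are linearly independent, so $\Pi_t$ has infinite rank. \qed
\end{remark}

\begin{remark}
Condition (b) of Definition \ref{def} is automatic for deterministic coefficients, but it cannot be dropped from Theorem \ref{thm:main}. Let $d=m=1$ and
\[
Z_t=(T-t)^{-1/2}1_{t<\tau},\qquad K_t=\int_0^tZ^2ds+\int_0^tZ\,dW,
\]
where $\tau$ is the exit time of $K$ from $(-\frac\pi2,\frac\pi2)$. In the clock $s=\log\frac T{T-t}$, the process $K$ is a stopped Brownian motion with unit drift, so $\tau<T$. Take $F=1$, $N=1-K$, $P=K_T$, and all other coefficients zero. Then $(K,Z,0,0)$ solves the Riccati system and satisfies (a) and (c), with $S=1$ and $\Theta=-Z$.

Before $\tau$ we have $\Phi_t^2=e^{s-2K_t}$. Standard Brownian motion stays in $(-\frac\pi2,\frac\pi2)$ up to time $s$ with probability of order $e^{-s/2}$. By Girsanov's theorem, $\varphi(s)=\E[\Phi_t^21_{t<\tau}]$ is therefore bounded above and away from zero. Let $t_n$ correspond to $s=n$, and use the control $\alpha^n=-Z\Phi1_{[0,t_n]}$ from $X_0=1$. Then
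\[
\|\alpha^n\|^2_{\Hc}=\int_0^n\varphi(s)\,ds\to\infty,\qquad J(\alpha^n)=\E\Big[\Phi_{t_n}^2\int_{t_n}^TZ^2dt\Big]\le c\varphi(n),
\]
by Lemma \ref{lem:ver} and \eqref{ZBMO}. Hence {\bf(H2)} fails. \qed
\end{remark}

\section{The infinite-horizon problem}\label{sec:inf}

We now take $T=\infty$ in \eqref{SDE}--\eqref{cost}, without terminal cost. Any discount is absorbed as in Remark \ref{rem:model}, and controls belong to $\Hc(\R_+)$. We denote by {\bf(H1')} and {\bf(H2')} the versions of {\bf(H1)} and {\bf(H2)} on $\R_+$, and add:
\begin{itemize}
\item[\bf(H3')] There is $\delta'>0$ such that $2\la\bB_t\xi,\xi\ra+\|\bD_t\xi\|^2\le-\delta'\|\xi\|^2$ for a.e.\ $t$ and all $\xi\in\Hb_t$.
\end{itemize}
This holds for any large enough discount rate. It follows in particular from the condition $\rho>2(|B|+|\tilde B|+|D|^2+|\tilde D|^2)$ of \cite{BP}. By It\^o's formula and Young's inequality, it implies
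\begin{equation}\label{infest}
\int_t^\infty\|X_s\|^2ds\le c\|X_t\|^2+c\int_t^\infty\big(\|\alpha_s\|^2+\|\beta_s\|^2+\|\gamma_s\|^2\big)ds,\qquad\lim_{s\to\infty}\|X_s\|=0 .
\end{equation}

\begin{Theorem}\label{thm:inf}
Under {\bf(H1')}--{\bf(H3')}, there are processes $(K,Z,\Pi,\Xi,Y,Z^Y,R)$ on $\R_+$ that solve the equations in \eqref{sys}, without terminal conditions, with the drifts \eqref{k}, \eqref{pi} and \eqref{Delta}. The Riccati part is regular on every bounded interval, $K$ is bounded, $\sup_t\|\Pi_t\|_2<\infty$, and $\|Y_t\|+|R_t|\to0$ as $t\to\infty$. The unique optimal control is given by \eqref{opt}, and the value by \eqref{val}.
\end{Theorem}

\begin{proof}
By \eqref{infest} and the Lax-Milgram lemma, there is a unique optimal control from each $(t,\xi)$, and
\[
\Vc_t(\xi)=\la\bK_t\xi,\xi\ra+2\la Y_t,\xi\ra+R_t
\]
for uniformly bounded self-adjoint operators $\bK_t$. The quantities $\|Y_t\|$ and $|R_t|$ are controlled by the norms of $\beta,\gamma,M,H$ on $[t,\infty)$, and so tend to zero. The main point is to show that $\bK_t$ is a random matrix plus a kernel.

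\emph{The local problem.} Replacing $\xi$ with $\eps_n\xi$ and $\alpha$ with $\eps_n\alpha$, as in Step 3(i), shows that the local problem also satisfies {\bf(H3')} and {\bf(H2')}. Consider it in the filtration $\F^W$. For $E\in\Fc_t^W$, the optimal pair from $1_E\xi$ is $1_E$ times the optimal pair from $\xi$. The operator of the local value thus commutes with indicators. It is therefore the multiplication by a symmetric matrix $K_t$, bounded uniformly in $t$.

The local problem on $[0,T]$ with terminal weight $K_T$ is uniformly convex, as one sees by appending the optimal continuation to a control. By Step 3(i) and dynamic programming, $K$ solves the equation with drift \eqref{k} on each $[0,T]$, and the local optimal pair from $(t,x)$ is $y^\circ=(X^\circ,\Theta X^\circ)=\Psi\Phi_{\cdot,t}x$. In particular, $\int_t^\infty\|y^\circ\|^2ds\le c|x|^2$. The standard estimates for SDEs on unit intervals then give
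\[
\sum_{j\ge0}\E\sup_{[t+j,t+j+1]}|X^\circ|^2\le c|x|^2 .
\]
Applying \eqref{ZBMO} and \eqref{BMO} on each of these intervals, we obtain, uniformly in $t$,
\begin{equation}\label{infflow}
\E\int_t^\infty\big(|\Psi_s\Phi_{s,t}|^2+|Z_s\Phi_{s,t}|^2\big)ds\le c .
\end{equation}

\emph{The kernel.} Put $\Pi_t=\bK_t-K_t$. For bounded $\eta\in\Hb_t$, the proof of \eqref{key} applies on $[t,\infty)$. Indeed, all integrals converge by \eqref{infest} and \eqref{infflow}, and the boundary term $\la K_sX_s,X_s^\circ\ra$ tends to zero. Hence
\[
\|\Pi_t\eta\|^2\le c\int_t^\infty\|a_s\Phi_{s,t}\eta\|^2ds .
\]
On $\Hb_t$, the kernel of $a_s\Phi_{s,t}$ is the conditional expectation, in the variable $\omega'$, of $a_s(\omega,\omega')\Phi_{s,t}(\omega')$. Since $a_s$ is a bounded kernel times $\binom{\Psi_s}{Z_s}$, \eqref{infflow} gives $\int_t^\infty\|a_s\Phi_{s,t}\|_2^2ds\le c$. The inequality above thus extends to all $\eta\in\Hb_t$, and $\|\Pi_t\|_2\le c$.

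\emph{Conclusion.} By dynamic programming, the restriction of the problem to $[0,T]$ is, up to the constant $R_T$, the finite-horizon problem with $P=K_T$, $\tilde P=\Pi_T$ and $L=Y_T$. It satisfies {\bf(H1)}, and it satisfies {\bf(H2)} by appending optimal continuations. Theorem \ref{thm:main} applies. The solution it provides represents the same local and full values as $(K_t,\Pi_t,Y_t,R_t)$, and so coincides with these processes, up to the constant $R_T$ in the last one. The optimal control, restricted to $[0,T]$, is given by \eqref{opt}. As $T$ is arbitrary, the proof is complete.
\end{proof}

\section{Application: liquidation with trade crowding and stochastic liquidity}\label{sec:app}

We revisit the liquidation model of \cite[Section 6.1]{BP}, now with random liquidity and penalties. The inventory follows $dX_t=\alpha_tdt$. The price is $S^0_t+\nu\int_0^t\E[\alpha_s]ds$, with $S^0\in\Hc$ and $\nu\ge0$. The cost is
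\[
J(\alpha)=\E\Big[\int_0^T\Big(Q_tX_t^2+N_t\alpha_t^2+\alpha_t\Big(S_t^0+\nu\int_0^t\E[\alpha_s]ds\Big)\Big)dt+PX_T^2\Big],
\]
where the temporary impact $N\ge\delta>0$ and the penalties $Q,P\ge0$ are bounded and $\F^W$-adapted. The crowding term equals $\frac\nu2(\E[X_T]-\E[X_0])^2$. Up to a constant, the problem is thus of the form \eqref{SDE}--\eqref{cost} with
\[
C=1,\qquad\tilde P=\frac\nu2,\qquad L=-\frac\nu2\E[X_0],\qquad H=\frac{S^0}2,
\]
and {\bf(H2)} holds. The interaction is terminal, as in \cite{SXZ}, and the kernel can be computed explicitly.

The first Riccati equation is $dK=(K^2/N-Q)\,dt+Z\,dW$, $K_T=P$. We have $\mathfrak b=-K/N$, $\mathfrak d=0$ and $\Nc=-\Pi N^{-1}\Pi$. Let
\[
\psi_t=\E_t\Big[\exp\Big(-\int_t^T\frac{K_s}{N_s}ds\Big)\Big],\qquad
\ell_t=\frac{\nu}{2+\nu\int_t^T\E[\psi_s^2/N_s]\,ds}.
\]
The drift of $\psi$ is $K\psi/N$, and $\dot\ell=\ell^2\,\E[\psi^2/N]$ with $\ell_T=\nu/2$. By It\^o's formula, $\Pi_t(\omega,\omega')=\ell_t\psi_t(\omega)\psi_t(\omega')$ solves the second Riccati equation. Theorem \ref{thm:main} gives the optimal trading speed
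\[
\alpha_t^*=-\frac1{N_t}\Big(K_tX_t^*+\ell_t\psi_t\,\E[\psi_tX_t^*]+Y_t+\frac{S_t^0}2\Big),
\]
where
\[
dY=\Big(\frac KN(Y+H)+\ell\psi\,\E\Big[\frac\psi N(Y+H)\Big]\Big)dt+Z^YdW,\qquad Y_T=L .
\]
Here $\psi_t$ is the fraction of the current inventory that a trader expects to hold at time $T$ under the local feedback. With stochastic liquidity, the trader therefore reacts to the crowd through the weighted mean $\E[\psi_tX^*_t]$, and not through the mean inventory.

\begin{thebibliography}{99}\small
\bibitem{BP} M. Basei, H. Pham, Linear-quadratic McKean-Vlasov stochastic control problems with random coefficients on finite and infinite horizon, and applications, arXiv:1711.09390. See also their later version, arXiv:1810.10532.
\bibitem{CFP} A. de Crescenzo, F. de Feo, H. Pham, Linear-quadratic optimal control for non-exchangeable mean-field SDEs and applications to systemic risk, arXiv:2503.03318.
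\bibitem{FM} F. de Feo, S. Mekkaoui, Optimal control of heterogeneous mean-field stochastic differential equations with common noise and applications, arXiv:2511.18636.
\bibitem{DT} F. Delbaen, S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations, Probab. Theory Related Fields 146 (2010).
\bibitem{Geh} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973).
\bibitem{HFG} O. Hounkpe, D. Firoozi, S. Gao, A decomposition method for LQ conditional McKean-Vlasov control problems with random coefficients, arXiv:2604.12114.
\bibitem{HLY} J. Huang, X. Li, J. Yong, A linear-quadratic optimal control problem for mean-field stochastic differential equations in infinite horizon, arXiv:1208.5308.
\bibitem{Jac} J. Jackson, The reverse H\"older inequality for matrix-valued stochastic exponentials and applications to quadratic BSDE systems, Stochastic Process. Appl. (2023).
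\bibitem{MWY} H. Mei, Q. Wei, J. Yong, Linear-quadratic optimal control problem for mean-field stochastic differential equations with a type of random coefficients, arXiv:2308.00335.
\bibitem{Pham} H. Pham, Linear quadratic optimal control of conditional McKean-Vlasov equation with random coefficients and applications, arXiv:1604.06609.
\bibitem{SXZ} G. Shao, Z. Q. Xu, Q. Zhang, Stochastic LQ optimal control with random coefficients and a terminal mean-field cost, arXiv:2605.26721.
\bibitem{Sun} J. Sun, Mean-field stochastic linear quadratic optimal control problems: open-loop solvabilities, arXiv:1509.02100.
\bibitem{SXY} J. Sun, J. Xiong, J. Yong, Indefinite stochastic linear-quadratic optimal control problems with random coefficients: closed-loop representation of open-loop optimal controls, Ann. Appl. Probab. 31 (2021), 460--499.
\bibitem{Tang} S. Tang, General linear quadratic optimal stochastic control problems with random coefficients: linear stochastic Hamilton systems and backward stochastic Riccati equations, SIAM J. Control Optim. 42 (2003).
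\bibitem{TX} Y. Tang, J. Xiong, General mean-field stochastic linear quadratic control problem driven by L\'evy processes with random coefficients, arXiv:2503.13835.
\bibitem{WYY} Q. Wei, J. Yong, Z. Yu, Linear quadratic stochastic optimal control problems with operator coefficients: open-loop solutions, ESAIM Control Optim. Calc. Var. 25 (2019).
\bibitem{XX} J. Xiong, W. Xu, Mean-field stochastic linear quadratic control problem with random coefficients, arXiv:2406.04621.
\bibitem{Yong} J. Yong, Linear-quadratic optimal control problems for mean-field stochastic differential equations, SIAM J. Control Optim. 51 (2013).
\end{thebibliography}

\end{document}
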